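\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\SL}{\mathbf{SL}(2,\mathbb{C})}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\inte}{\operatorname{int}}

\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{eje}[teo]{Example}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\title{The Cauchy problem for Bryant surfaces\\ with non-analytic data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gálvez and Mira solved the Cauchy problem for mean curvature one surfaces in $\Hy^3$ with real analytic data. We remove the analyticity. For a $C^1$ curve with a continuous unit normal, we give an explicit necessary and sufficient condition for a solution to exist on a given side of the curve, prove that the solution is unique, and construct it. A criterion of the same form holds for analytic prescribed mean curvature in any analytic Riemannian $3$-manifold, and for every analytic second order elliptic equation in two variables. For a rectifiable Jordan curve with a measurable normal, we decide when the data bound a compact mean curvature one surface that lifts to a null curve in $\SL$, and we compute its genus from the data.
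\end{abstract}

\section{Introduction}

A surface of mean curvature one in the hyperbolic space $\Hy^3$, or \emph{Bryant surface}, is locally of the form
$$\psi=FF^*,\qquad \det dF=0,$$
where $F$ is a holomorphic curve in $\SL$ \cite{Bry}. This representation is a geometric counterpart of the holomorphic resolution of the Liouville equation $\Delta\log\phi=-2\phi$. Gálvez and Mira \cite{GaMi} used the link between them to study the following \emph{Cauchy problem}.

\begin{quote}
Given a regular curve $\beta$ in $\Hy^3$ and a unit vector field $V$ along $\beta$, orthogonal to $\beta'$, determine the Bryant surfaces through $\beta$ whose unit normal along $\beta$ is $V$.
\end{quote}

They proved that there is exactly one solution when $\beta$ and $V$ are real analytic, and they constructed it. However, many solvable data are not analytic: think of an arbitrary curve drawn on a Bryant surface, or of the boundary of a solution to a Plateau problem. On the other hand, smooth data may have no solution at all.

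Our first aim is to solve the problem for $\beta\in C^1$ and $V\in C^0$, the least regularity for which it makes classical sense. In the Hermitian model of $\Hy^3$, put
\begin{equation}\label{A}
A=\tfrac12\,(\beta'-i\,V\wedge\beta')\,\beta^{-1},
\end{equation}
and let $\zeta(s)=\int_0^s a/a(0)$, where $a$ is any entry of the matrix $A$ with $a(0)\ne0$. We shall prove that a solution exists on the left of $\beta$, near $\beta(0)$, if and only if
$$\limsup_{n\to\infty}\left|\int_{-\delta}^{\delta}\left(\frac{\ep}{\zeta(s)+i\ep}\right)^n A(s)\,ds\right|^{1/n}<1$$
for some $\ep\in(0,\delta/4)$. Here $\delta$ is any number such that $|\zeta'-1|\le 1/3$ on $[-\delta,\delta]$. Our second aim is to decide when closed data bound a compact Bryant surface.

The problem goes back to Björling and Schwarz for minimal surfaces in $\R^3$. After \cite{GaMi} it was solved for minimal surfaces in Lie groups \cite{MeOn}, for constant mean curvature \cite{BrDo}, and for mean curvature depending on the Gauss map \cite{Bue}. Another formula for Bryant surfaces is given in \cite{Yan}. All these results assume analytic data. For linear elliptic equations, solvability criteria without analyticity start with Hadamard; see \cite{Aiz,Tar}. For nonlinear equations there are microlocal necessary conditions \cite{Met} and reconstruction formulas \cite{FeTa}. We know of no earlier necessary and sufficient condition in the generality considered here.

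The paper is arranged as follows. Section 2 studies when a real curve in $\C^m$ bounds a holomorphic one. The local answer is essentially Aizenberg's \cite{Aiz}. For closed curves, the moment condition of Wermer \cite{Wer} and Harvey--Lawson \cite{HaLa} gives an analytic variety, also in the rectifiable case \cite{Ale2,Law}. We show that the rank of a form given by double integrals decides whether this variety comes from a compact bordered surface, and gives its genus. This is related to the work of Globevnik and Stout \cite{GlSt} on discs with rectifiable ends, to Brudnyi's use of iterated integrals to detect contractibility \cite{Bru}, and to the recovery of a surface and its genus from the Dirichlet-to-Neumann map \cite{Bel,HeMi}.

In Section 3 we prove the above criterion, together with uniqueness and a formula for the solution (Theorem \ref{local}). Section 4 treats rectifiable Jordan curves with measurable normals. We characterize the data that bound a Bryant disc and, in every genus, those that bound a surface with single valued $F$ (Theorem \ref{global}).

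In Section 5 we show that the local criterion does not depend on having a holomorphic representation. Using the complex characteristics of Lewy \cite{Lew}, we extend it to any analytic prescribed mean curvature in any analytic Riemannian $3$-manifold (Corollary \ref{pmc}). This removes the analyticity of the data also from the existence theorems of \cite{MeOn,BrDo,Bue}. The same method covers all analytic second order elliptic equations in two variables, including fully nonlinear ones (Corollary \ref{full}).

\section{Boundaries of holomorphic curves}

Let $\Gamma$ be a $C^1$ curve in $\C^m$, defined near $s=0$, with $\Gamma'(0)\neq0$. Fix a complex affine function $\ell$ such that $\zeta=\ell\circ\Gamma$ satisfies $\zeta(0)=0$, $\zeta'(0)=1$, and an interval $J=[-\delta,\delta]$ on which $|\zeta'-1|\le1/3$. The arc $\zeta(J)$ is a graph of slope at most $1/2$ over a real interval containing $[-2\delta/3,2\delta/3]$. Let
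$$D_r^\pm=\{\zeta(s)+it:\ |s|\le r,\ 0\le\pm t\le r\}.$$
We say that $\Gamma$ \emph{extends to the left} if, for some $r>0$, there is a continuous map $\tG:D_r^+\to\C^m$, holomorphic in the interior, with $\tG\circ\zeta=\Gamma$. Extension to the right is defined with $D_r^-$. By Morera's theorem, a continuous function on $D_r^\pm$ that is holomorphic inside and vanishes on the arc is zero. In particular $\tG$ is unique.

Consider the conditions
\begin{equation}\tag{$M^\pm$}
\limsup_{n\to\infty}\left|\int_J\left(\frac{\ep}{\zeta(s)\pm i\ep}\right)^n\Gamma'(s)\,ds\right|^{1/n}<1\quad\text{for some }\ep\in(0,\delta/4).
\end{equation}
The next lemma is a form of Aizenberg's criterion and of Carleman's formula \cite{Aiz}. We prove it with the regularity that we need.

\begin{lem}\label{car}
The curve $\Gamma$ extends to the left if and only if $(M^+)$ holds. In that case, for small $r$, the map $\tG$ is $C^1$ on $D_r^+$, and in the interior
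\begin{equation}\label{carleman}
\tG'(z)=\lim_{n\to\infty}\frac1{2\pi i}\int_J\left(\frac{z+i\ep}{\zeta(s)+i\ep}\right)^n\frac{\Gamma'(s)}{\zeta(s)-z}\,ds .
\end{equation}
The same holds on the right with $(M^-)$, changing the signs of $\ep$ and of the integral in \eqref{carleman}.
\end{lem}

\begin{proof}
Let $C(z)=\frac1{2\pi i}\int_J\Gamma'(s)(\zeta(s)-z)^{-1}ds$. Condition $(M^+)$ says that the Taylor series $S$ of $C$ at $-i\ep$ has radius of convergence greater than $\ep$.

Assume this, and take a disc $|z+i\ep|<\rho$, with $\ep<\rho<2\ep$, where $S$ converges. The disc contains $0$. Its horizontal diameter lies below the arc, so the part of the disc below the arc is connected, and $S=C$ there. For $z$ on the arc,
$$C(z+i\tau)-C(z-i\tau)=\int_J\frac{\Gamma'}{\zeta'}\ \frac{\tau\,d\zeta}{\pi\big((\zeta-z)^2+\tau^2\big)} .$$
Since the slope is at most $1/2$, the kernel is an approximate identity as $\tau\downarrow0$, uniformly for $z$ near $0$. Hence $C-S$ extends continuously to $D_r^+$, with values $\Gamma'/\zeta'$ on the arc. A primitive of $C-S$ is the required $\tG$. The $n$-th term in \eqref{carleman} is $C$ minus the sum of the first $n$ terms of $S$, which proves the formula.

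Conversely, let $\tG$ exist. Integrating by parts, $C(z)$ equals $\frac1{2\pi i}\int_J\Gamma\,(\zeta-z)^{-2}d\zeta$ plus a function holomorphic near $0$. For $z$ below the arc, Cauchy's theorem allows us to replace the lower side of $D_r^+$ by its other three sides. So $C$ continues from below to a disc $|z|<r'$, and $(M^+)$ holds for every small $\ep<r'/2$.
\end{proof}

We now turn to a rectifiable Jordan curve $\gamma\subset\C^m$. A \emph{spanning surface} of $\gamma$ is a compact connected Riemann surface $\Sigma$ with one boundary circle, together with a continuous map $f:\Sigma\to\C^m$ that is holomorphic in the interior and sends $\partial\Sigma$ homeomorphically onto $\gamma$.

Let $\mathcal P$ be the space of holomorphic $1$-forms with polynomial coefficients. The \emph{moment condition} is $\int_\gamma\omega=0$ for all $\omega\in\mathcal P$. When it holds, each $\omega_1\in\mathcal P$ has a single valued primitive $u_1$ along $\gamma$, and
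\begin{equation}\label{Lambda}
\Lambda_\gamma(\omega_1,\omega_2)=\int_\gamma u_1\,\omega_2
\end{equation}
is a skew-symmetric form on $\mathcal P$.

We shall use the following results of Alexander \cite{Ale1,Ale2} and Lawrence \cite{Law}; see also \cite{Sto}. Here $\widehat K$ denotes the polynomial hull of $K$.
\begin{enumerate}
\item[(a)] Rectifiable Jordan arcs are polynomially convex. If $\widehat\gamma=\gamma$, the polynomials are dense in $C(\gamma)$.
\item[(b)] If $\widehat\gamma\neq\gamma$, then $W=\widehat\gamma\setminus\gamma$ is an irreducible one-dimensional analytic subset of $\C^m\setminus\gamma$ of finite area. For one orientation of $\gamma$, we have $\int_Wd\alpha=\int_\gamma\alpha$ for all smooth $1$-forms $\alpha$.
\end{enumerate}
We also need the classical theorems of Riesz and Privalov \cite{Koo}, which pass from the disc to a collar $r_0\le|z|<1$.
\begin{enumerate}
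\item[(c)] A holomorphic function $f$ on the collar extends continuously to $|z|=1$, with boundary values of bounded variation, if and only if the integrals of $|f'|$ over the circles $|z|=r$ are bounded. Then the boundary values are absolutely continuous, and $\partial_\theta f$ tends to their derivative in $L^1$ and nontangentially almost everywhere. A holomorphic function with nontangential limit $0$ on a set of positive measure is zero.
\end{enumerate}

\begin{teo}\label{span}
A rectifiable Jordan curve $\gamma\subset\C^m$ has a spanning surface of genus $g$ if and only if it satisfies the moment condition and $\Lambda_\gamma$ has rank $2g$. The spanning surface is unique up to biholomorphism.
\end{teo}

\begin{proof}
Suppose first that the moment condition holds and that $\Lambda_\gamma$ has finite rank. Some $dz_j$ is a nonzero measure on $\gamma$ that annihilates the polynomials, so we are in case (b). Let $f:R\to W$ be the normalization. The surface $R$ is open and connected, and $f$ is proper.

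By (a), the Shilov boundary of the uniform algebra generated by the polynomials on $\widehat\gamma$ is all of $\gamma$. Thus its peak points are dense in $\gamma$ \cite{Gam}. A peak point lies in the hull of a compact set $K\subset\widehat\gamma$ only if it lies in $K$. By the maximum principle, it is never a value of a nonconstant holomorphic map $h$ from a connected Riemann surface into $\widehat\gamma$. Such an $h$ is therefore constant on each connected subset of $h^{-1}(\gamma)$, and so
\begin{equation}\label{td}
h^{-1}(\gamma)\ \text{ is totally disconnected.}
\end{equation}

\emph{Step 1: the ends of $R$.} Parametrize $\gamma$ by $\R/\Z$ with the orientation in (b), and extend $\gamma^{-1}$ to a continuous map $\vartheta:U\to\R/\Z$ on a compact neighbourhood $U$ of $\gamma$. Take a canonical exhaustion $R_1\subset R_2\subset\cdots$ of $R$ by compact connected subsurfaces \cite{AhSa}, so that each component $E$ of $R\setminus R_k$ is bounded by a single smooth curve $c$. We may assume that $f(c)$ avoids the singular points of $W$ and that $f(\overline E)\subset U$. Orient $c$ as a part of $\partial R_k$, and let $d(E)$ be the degree of $\vartheta\circ f$ on $c$.

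Let $Q$ be a polynomial, nonconstant on $W$. For $\lambda\notin Q(\gamma)$ let $n(\lambda)$ be the winding number of $Q\circ\gamma$ about $\lambda$. Off a compact subset of $R$, the functions $Q\circ f$ and $Q\circ\gamma\circ\vartheta\circ f$ are linearly homotopic in $\C\setminus\{\lambda\}$. The argument principle on $E\cap R_l$, with $l$ large, gives
\begin{equation}\label{count}
\#\{z\in E:Q(f(z))=\lambda\}=d(E)\,n(\lambda)\qquad\text{if }|\lambda|>\max_c|Q\circ f|,
\end{equation}
where solutions are counted with multiplicity.

In the same way, for every $\lambda\notin Q(\gamma)$ the number of solutions in $R$ is $n(\lambda)\sum_Ed(E)$. The set $Q(\gamma)$ has zero area. Integrating in $\lambda=x+iy$ we obtain
$$\int_WQ^*(dx\wedge dy)=\Big(\sum_E d(E)\Big)\int_\gamma Q^*(x\,dy),$$
so $\sum_Ed(E)=1$ by (b). The open map $Q\circ f$ takes a value $\lambda\notin Q(\gamma)$ with $|\lambda|>\max_{R_k}|Q\circ f|$. For this value $n(\lambda)>0$, and \eqref{count} gives $d(E)\ge0$. Hence exactly one component $E_k$ of $R\setminus R_k$ has $d=1$, and the others have $d=0$. Since degrees add, $E_{k+1}\subset E_k$.

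\emph{Step 2: filling the components of degree zero.} Let $d(E)=0$. By \eqref{count} and the openness of $Q\circ f$, we have $f(E)\subset\widehat{f(c)}$. By (b), $Z=\widehat{f(c)}\setminus f(c)$ is an analytic curve, and it lies in $\widehat\gamma$. So $Z\setminus\gamma$ is a union of irreducible components of $W\setminus f(c)$. These components are $f(E)$ and $f(R\setminus\overline E)$. The second one is not contained in $Z$, for otherwise every $|Q\circ f|$ would attain its maximum on $c$. Thus $Z\setminus\gamma=f(E)$, and the normalization $\widetilde E$ of $Z$ is the union of $E$ and a compact set lying over $\gamma$. If we replace $E$ by $\widetilde E$, then $c$ bounds the compact surface $\widetilde E\cup c$.

Do this for the components of degree zero of $R\setminus R_1$ and of each $E_k\setminus R_{k+1}$. We obtain a Riemann surface $\widetilde R\supset R$ with exactly one end. The map $f$ extends holomorphically to it, with $f(\widetilde R\setminus R)\subset\gamma$. It has finite Dirichlet integral, and $f(z)$ approaches $\gamma$ as $z$ tends to the end.

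\emph{Step 3: the genus.} Suppose that $\widetilde R$ has genus at least $k$. By \eqref{td} we can choose $2k$ smooth closed curves, with nonsingular intersection matrix, that lie over the regular part of $W$. Let $\alpha_1,\dots,\alpha_{2k}$ be closed $1$-forms dual to them, with compact support in that regular part. Using a tubular retraction, extend them to closed forms on a neighbourhood of $\widehat\gamma$, vanishing near $\gamma$.

Since $\widehat\gamma$ is polynomially convex, we may take this neighbourhood to be Stein. Then every de Rham class contains a holomorphic form \cite{Hor}, so there are smooth functions $v_i$ such that $\omega_i=\alpha_i+dv_i$ is holomorphic. On $W$,
$$0=\omega_i\wedge\omega_j=\alpha_i\wedge\alpha_j+d(v_i\alpha_j-v_j\alpha_i+v_i\,dv_j).$$
By (b), $\int_\gamma v_i\,\omega_j=-\int_W\alpha_i\wedge\alpha_j$, and this matrix is nonsingular. Note that $v_i$ is a primitive of $\omega_i$ along $\gamma$. By the Oka--Weil theorem, the $\omega_i$ are uniform limits on $\widehat\gamma$ of forms in $\mathcal P$. Hence $2k\le\operatorname{rank}\Lambda_\gamma$.

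So $\widetilde R$ has finite genus $g$, with $2g\le\operatorname{rank}\Lambda_\gamma$. Its end is not a puncture, since $f$ is bounded and nonconstant. Therefore $\widetilde R$ is the interior of a compact surface $\Sigma$ with one boundary circle.

\emph{Step 4: the boundary values.} Work in a boundary chart of $\Sigma$, modelled on the upper half-plane, and lift $\vartheta\circ f$ there to a real function $\theta$. Let $D$ be an open half-disc centred on the boundary, with open semicircle $C$. Suppose that $f$ has limits at both ends of $C$, and let $a\le b$ be the two limits of $\theta$. We claim that
\begin{equation}\label{cross}
f(D)\subset\widehat K,\qquad K=\overline{f(C)}\cup\gamma([a,b]).
\end{equation}
Indeed, let $\lambda\notin Q(\gamma)$ with $|\lambda|>\max_K|Q|$, and apply the argument principle to $Q\circ f-\lambda$ on $D\cap\{\operatorname{Im}z>\tau\}$. For small $\tau$, the winding number does not change if on the horizontal side we replace $f$ by $\gamma\circ\theta$, adding two short connecting segments, and then replace $\theta$ by the affine function with the same end values. The new loop lies in $\{|Q|<|\lambda|\}$, so its winding number is zero. Thus $Q\circ f$ omits $\lambda$ on $D$, and \eqref{cross} follows by openness.

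By the Courant--Lebesgue lemma, around each boundary point there are arbitrarily small semicircles $C$ with $f(C)$ arbitrarily short. For these, $b-a$ and the diameter of $K$ tend to zero. As $\widehat K$ lies in the convex hull of $K$, the map $f$ extends continuously to $\Sigma$.

Suppose that $\theta$ takes the same value at the ends of a boundary segment $\sigma$ of the chart. Apply \eqref{cross} to the half-disc with diameter $\sigma$. The set $K=f(\overline C)$ contains at most one peak point, and hence so does $f(\sigma)\subset\widehat K$. Then $f$ is constant on $\sigma$, which is impossible. So $f:\partial\Sigma\to\gamma$ is locally injective. Its degree is $d(E_k)=1$, so it is a homeomorphism, and $(\Sigma,f)$ spans $\gamma$.

\emph{Step 5: necessity and uniqueness.} Let $(S,h)$ be any spanning surface, of genus $g'$. By (c), we may apply Cauchy's theorem and Riemann's bilinear relation up to $\partial S$. The first gives the moment condition. The second expresses $\Lambda_\gamma(\omega_1,\omega_2)$ as the symplectic product of the $2g'$ periods of $h^*\omega_1$ and $h^*\omega_2$, so $\operatorname{rank}\Lambda_\gamma\le2g'$. The previous steps now provide $(\Sigma,f)$, and the same inequality applied to $\Sigma$ gives $\operatorname{rank}\Lambda_\gamma=2g$. It remains to identify $S$ with $\Sigma$.

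We have $h(S)\subset\widehat\gamma$, and $h$ lifts to a proper holomorphic map $\phi:h^{-1}(W)\to R$. The equation $Q=\lambda$ has $n(\lambda)$ solutions on both surfaces, so $\phi$ is biholomorphic. By \eqref{td}, its domain and range are complements of compact totally disconnected sets in the closed surfaces $S/\partial S$ and $\Sigma/\partial\Sigma$. These closed surfaces are therefore their end compactifications, and $\phi$ extends to a homeomorphism between them. The collapsed boundaries correspond, since they are the only points at which $h$ and $f$ have no limit. We obtain a homeomorphism $\phi:\inte S\to\inte\Sigma$ with $f\circ\phi=h$. This relation shows that $\phi$ is holomorphic off a discrete set, hence everywhere.
\end{proof}

\section{The local Cauchy problem for Bryant surfaces}

We view Minkowski $4$-space as the space of Hermitian $2\times2$ matrices, with $\langle X,X\rangle=-\det X$. Then $\Hy^3=\{FF^*:F\in\SL\}$. With the orientation used in \cite{GaMi}, the cross product on $T_p\Hy^3$ is determined by
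\begin{equation}\label{cliff}
Xp^{-1}Y=\langle X,Y\rangle\,p-i\,X\wedge Y .
\end{equation}
Both products are extended complex bilinearly.

Let $\psi$ be a conformal immersion with metric $\lambda|dz|^2$, positive unit normal $\eta$ and mean curvature $H$. Then $\psi_{z\bar z}=\frac\lambda2(\psi+H\eta)$, while \eqref{cliff} gives $\psi_z\psi^{-1}\psi_{\bar z}=\frac\lambda2(\psi+\eta)$. So $H=1$ if and only if the form
\begin{equation}\label{Theta}
\Theta=\psi_z\psi^{-1}dz=\tfrac12\,(d\psi-i\,\eta\wedge d\psi)\,\psi^{-1}
\end{equation}
is holomorphic. This form has zero trace and determinant, and $d\psi=\Theta\psi+\psi\Theta^*$. Solving $dF=\Theta F$ gives Bryant's representation $\psi=FF^*$. Conversely, every holomorphic immersion $F$ into $\SL$ with $\det dF=0$ gives a Bryant surface.

From now on, \emph{Björling data} are a regular $C^1$ curve $\beta:I\to\Hy^3$ and a continuous unit vector field $V$ along it, orthogonal to $\beta'$. Assume $0\in I$. A \emph{left solution} at $0$ is a $C^1$ embedding $\psi$ of a half-disc $K=\{s^2+t^2\le r^2,\ t\ge0\}$ such that:
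\begin{enumerate}
\item $\psi(\inte K)$ is a $C^2$ surface of mean curvature one with respect to the normal $\eta=\psi_s\wedge\psi_t/|\psi_s\wedge\psi_t|$;
\item $\psi(s,0)=\beta(s)$ and $\eta(s,0)=V(s)$.
\end{enumerate}
\emph{Right} and \emph{two-sided} solutions are defined with the lower half-disc and the whole disc. We identify solutions that agree near the origin up to reparametrization.

\begin{teo}\label{local}
Let $\beta\in C^1$, $V\in C^0$ be Björling data. Define $A$ by \eqref{A}, and let $\Gamma(s)=\int_0^sA$.

There is a left solution at $0$ if and only if $\Gamma$ satisfies $(M^+)$. This solution is unique, and it is given on $D_r^+$ by $\psi=FF^*$, where
\begin{equation}\label{sol}
F'(z)=\tG'(z)F(z),\qquad F(0)=\beta(0)^{1/2},
\end{equation}
and $\tG'$ is the limit \eqref{carleman}. The same holds for right solutions and $(M^-)$. A two-sided solution exists if and only if both conditions hold.
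\end{teo}

\begin{proof}
We begin with necessity and uniqueness. Let $\psi$ be a left solution. The right hand side of \eqref{Theta} is a continuous form $\Theta$ on $K$, holomorphic in the interior for the induced complex structure. It has a $C^1$ primitive $G$ on $K$ with $G(0)=0$. On $t=0$ we have $\Theta=A\,ds$, so $G(s,0)=\Gamma(s)$.

The differential of $z=\ell\circ G$ at the origin is nonzero and complex linear, and $z(s,0)=\zeta(s)$. Hence $z$ is a $C^1$ diffeomorphism between neighbourhoods of the origin in $K$ and in $D_r^+$, holomorphic in the interior. Thus $\tG=G\circ z^{-1}$ extends $\Gamma$ to the left, and $(M^+)$ holds by Lemma \ref{car}. In the coordinate $z$, the map $\psi$ solves the linear system $d\psi=d\tG\,\psi+\psi\,d\tG^*$ with $\psi(0)=\beta(0)$. So it equals $FF^*$, with $F$ as in \eqref{sol}.

For existence, assume $(M^+)$. The trace and the determinant of $\tG'$ vanish on the arc, because those of $A$ do. Hence they vanish on $D_r^+$. Also $\tG'(0)=A(0)\neq0$. For small $r$, equation \eqref{sol} therefore defines a $C^1$ immersion $\psi=FF^*$ of $D_r^+$, which is a Bryant surface in the interior.

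Both $\psi\circ\zeta$ and $\beta$ solve $X'=AX+XA^*$ with the same initial value, so they coincide. Along the arc, \eqref{Theta} now reads $\beta'-i\,\eta\wedge\beta'=\beta'-i\,V\wedge\beta'$. Thus $\eta=V$, and $\psi(\zeta(s)+it)$ is a left solution.

The right side is treated in the same way. If both conditions hold, the two extensions of $\Gamma$ form a holomorphic map near $0$ by Morera's theorem, and \eqref{sol} gives a two-sided solution.
\end{proof}

\begin{remark}
If the condition holds at every point of $I$, the local solutions join into one solution along $\beta$. Indeed, in $C^1$ tubular coordinates along $\beta$ they are graphs over the $(s,t)$-plane, and the germ of the graph at each $(s,0)$ is unique. If $\beta$ and $V$ are analytic, then $\zeta$ extends to a local biholomorphism and $\Gamma$ extends to both sides. So Theorem \ref{local} contains the existence and uniqueness theorem of \cite{GaMi}.
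\end{remark}

\begin{eje}
Given a continuous function $G:\R\to\C$, let
$$A=\begin{pmatrix}G&-G^2\\1&-G\end{pmatrix},\qquad F'=AF,\quad F(0)=\mathrm{Id},\qquad\beta=FF^* .$$
Then $A\beta$ is a nonzero isotropic vector tangent to $\Hy^3$ at $\beta$, with real part $\beta'/2$. So \eqref{A} holds for a unique unit normal $V$. We can take $\zeta(s)=s$, and there is a left solution exactly when $G$ extends holomorphically to the upper side of the real axis near $0$.

The function $G_0(s)=\sum_{n\ge1}\exp(-2^{n/2}+i\,2^ns)$ is smooth and extends to the upper half-plane. By Hadamard's gap theorem it does not extend across any real point. Thus $G=G_0$ gives $C^\infty$ data that are solvable on the left at every point, and on the right at none. If $\operatorname{Re}G_0$ extended to one side, it would be analytic by reflection, and then so would $G_0$. Hence $G=\operatorname{Re}G_0$ gives $C^\infty$ data with no solution on either side of any subarc.
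\end{eje}

\section{Closed initial data}

For closed curves we can lower the regularity further. Let $\beta:\R/L\Z\to\Hy^3$ be a rectifiable Jordan curve, parametrized by arclength. Let $V$ be a measurable unit vector field along it, orthogonal to $\beta'$ almost everywhere. The matrix $A$ in \eqref{A} is bounded, and
\begin{equation}\label{roll}
F'(s)=A(s)F(s),\qquad F(0)=\beta(0)^{1/2},
\end{equation}
has a Lipschitz solution $F:\R\to\SL$ with $FF^*=\beta$. If $F(L)=F(0)$, then $F$ is a rectifiable Jordan curve in $\C^4$.

A \emph{compact solution} is a continuous map $\psi:\Sigma\to\Hy^3$, defined on a compact connected Riemann surface with one boundary circle, such that:
\begin{enumerate}
\item $\psi$ is a conformal branched immersion of mean curvature one in the interior;
\item $\psi$ maps $\partial\Sigma$ homeomorphically onto $\beta$;
\item for almost every $s$, the positive unit normal $\eta$ has nontangential limit $V(s)$ at the point of $\partial\Sigma$ over $\beta(s)$.
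\end{enumerate}
As in \cite{GaMi}, we say that $\psi$ \emph{lifts to a null curve} if $\psi=ff^*$ for a single valued holomorphic map $f:\inte\Sigma\to\SL$. This always holds when $\Sigma$ is a disc.

\begin{teo}\label{global}
The data $\beta,V$ have a compact solution of genus $g$ that lifts to a null curve if and only if
$$F(L)=F(0),\qquad\int_F\omega=0\ \text{ for all }\omega\in\mathcal P,\qquad\operatorname{rank}\Lambda_F=2g .$$
There is at most one compact solution that lifts, up to biholomorphism. In particular, the data bound a branched Bryant disc if and only if $F$ closes, its moments vanish and $\Lambda_F=0$.
\end{teo}

\begin{proof}
We use a collar $r_0\le|z|\le1$ of $\partial\Sigma$, and write $\psi(e^{i\theta})=\beta(s(\theta))$ with $s(\theta)$ monotone.

Assume the three conditions. Let $(\Sigma,f)$ be the spanning surface of $F$ given by Theorem \ref{span}. Then $\det f=1$, and we put $\psi=ff^*$. By (c), $f$ and $\psi$ are absolutely continuous on the boundary, and hence so is the arclength $s(\theta)$. Almost everywhere on the boundary,
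\begin{equation}\label{bd}
izf'(z)=s'(\theta)\,A(s(\theta))\,f(z).
\end{equation}
By (c) again, $f'\neq0$ almost everywhere. So $s'\ne0$ almost everywhere, and null sets in $s$ and in $\theta$ correspond. Since $\det A=0$, we get $\det f'\equiv0$ from \eqref{bd} and (c). Thus $\psi$ is a branched Bryant surface. Its normal is a continuous function of $\psi$ and of the complex line spanned by $\psi_z=f'f^*$. By \eqref{bd}, this line tends nontangentially to the one spanned by $\beta'-i\,V\wedge\beta'$. Hence $\eta$ tends to $V$ almost everywhere.

Conversely, let $\psi=ff^*$ be a compact solution. The map $f$ is bounded, and we must control its derivative at the boundary. For $f_1,f_2\in\SL$, the hyperbolic distance between $f_1f_1^*$ and $f_2f_2^*$ is $2\log\|f_1^{-1}f_2\|$, in the operator norm. Therefore, for each $\alpha>0$,
$$u_\alpha(z)=\operatorname{dist}\big(\psi(z),\psi(e^{i\alpha}z)\big)$$
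is continuous on the collar and subharmonic inside. So $\int_0^{2\pi}u_\alpha(re^{i\theta})\,d\theta$ is convex in $\log r$. It is at most $\alpha L$ for $r=1$, and at most $\alpha L_0$ for $r=r_0$, where $L_0$ is the length of $\psi(\{|z|=r_0\})$. Dividing by $\alpha$ and letting $\alpha\to0$, we see that all the curves $\psi(\{|z|=r\})$ have length at most $\max(L,L_0)$.

Since $\psi$ is conformal and $f,f^{-1}$ are bounded, $|f'|$ is comparable to $|\partial_\theta\psi|$. So (c) applies, and $f$ extends continuously to $\Sigma$ with absolutely continuous boundary values. As before, $s(\theta)$ is absolutely continuous, and $|s'|=|\partial_\theta\psi|\neq0$ almost everywhere. Passing to the boundary in \eqref{Theta} gives \eqref{bd}. Comparing with \eqref{roll}, we find $f(e^{i\theta})=F(s(\theta))\,U$ for a constant $U\in\mathbf{SU}(2)$. Thus $F$ closes and $(\Sigma,fU^{-1})$ spans it. The remaining conditions and the uniqueness follow from Theorem \ref{span}.
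\end{proof}

\begin{remark}
Theorem \ref{global} gives no criterion for surfaces of positive genus that do not lift, nor for several boundary curves. We leave these cases open.
\end{remark}

\section{The local problem revisited}

We now extend Theorem \ref{local} to equations that have no holomorphic representation. Let $x_0\in\R^m$, and let $p_0\in\C^m$ have linearly independent real and imaginary parts. Let $B(x,p,q)$ be a $\C^m$-valued holomorphic map near $(x_0,p_0,\bar p_0)$, homogeneous of degree one in each of $p$ and $q$, with $\overline{B(x,p,q)}=B(\bar x,\bar q,\bar p)$. We extend it by homogeneity. The system
\begin{equation}\label{sys}
\psi_{z\bar z}=B(\psi,\psi_z,\psi_{\bar z})
\end{equation}
for maps into $\R^m$ is conformally invariant. Its Cauchy data are a $C^1$ curve $\beta$ and a continuous $\C^m$-valued function $P$, with
$$P+\overline P=\beta',\qquad\beta(0)=x_0,\qquad P(0)=p_0 .$$

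A \emph{left solution} is a $C^1$ embedding $\psi$ of the half-disc $K$, together with a continuous positively oriented complex structure $j$ on $K$, such that:
\begin{enumerate}
\item $\psi(\inte K)$ is an analytic surface, $j$ is analytic on it, and \eqref{sys} holds in holomorphic coordinates;
\item on $t=0$ we have $\psi=\beta$ and $\partial\psi(\partial_s)=P$, where $\partial\psi=\frac12(d\psi-i\,d\psi\circ j)$.
\end{enumerate}
Note that the conformal parameter is one of the unknowns. In our applications the interior analyticity is automatic.

Fix a small closed ball $\mathcal N$ centred at $(x_0,p_0,\bar p_0)$, on which $B$ is bounded and Lipschitz. In each of the integral equations below, the paths of integration become short and the remaining terms approach the centre of $\mathcal N$ as the domain shrinks. So on a small domain each equation is a contraction, and has a unique solution with values in $\mathcal N$.

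Following Lewy's idea \cite{Lew}, we consider the \emph{hyperbolic} problem, in real variables $u,v$,
\begin{equation}\label{hyp}
X_{uv}=B(X,X_u,X_v),\qquad(X,X_u,X_v)(s,s)=\big(\beta(s),P(s),\overline{P(s)}\big).
\end{equation}
Write $p=X_u$, $q=X_v$ and $b=B(X,p,q)$. Then \eqref{hyp} is equivalent to
$$X=\beta(v)+\int_v^up(\cdot,v),\qquad p=P(u)+\int_u^vb(u,\cdot),\qquad q=\overline{P(v)}+\int_v^ub(\cdot,v).$$
So it has a unique solution near the origin \emph{for all data}, obtained by Picard iteration. By uniqueness, $X(v,u)=\overline{X(u,v)}$. We call
$$\Gamma(s)=X(s,0)$$
the \emph{characteristic curve} of the data. It is $C^1$, with $\Gamma'(0)=p_0$. For Bryant surfaces the equation is $X_{uv}=X_uX^{-1}X_v$, and $X(u,v)=F(u)F(v)^*$ with $F$ as in \eqref{roll}.

\begin{teo}\label{general}
The system \eqref{sys} has a left solution with data $\beta,P$ if and only if the characteristic curve satisfies $(M^+)$. The solution is unique. It is $\psi(z)=\Phi(z,\bar z)$, where $\Phi$ solves
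\begin{equation}\label{gou}
\Phi(z,w)=\tG(z)+\overline{\tG(\bar w)}-x_0+\int_0^z\!\!\int_0^wB(\Phi,\Phi_z,\Phi_w),\qquad z,\bar w\in D_r^+ .
\end{equation}
The same holds on the right with $(M^-)$. A two-sided solution exists if and only if both conditions hold.
\end{teo}

\begin{proof}
Assume $(M^+)$. By Lemma \ref{car}, $\tG$ is $C^1$ on $D_r^+$, with $\tG'(0)=p_0$. Every point of $D_r^+$ is joined to $0$ by a path in $D_r^+$ of length at most $3r$. So for small $r$, equation \eqref{gou} has a unique $C^1$ solution that is holomorphic in the interior and has $(\Phi,\Phi_z,\Phi_w)\in\mathcal N$. By uniqueness, $\overline{\Phi(\bar w,\bar z)}=\Phi(z,w)$. Hence $\psi(z)=\Phi(z,\bar z)$ is real, solves \eqref{sys}, and is a $C^1$ embedding near $0$.

By the homogeneity of $B$, both $\Phi(\zeta(u),\overline{\zeta(v)})$ and $X(u,v)$ solve
$$Y(u,v)=\Gamma(u)+\overline{\Gamma(v)}-x_0+\int_0^u\!\!\int_0^vB(Y,Y_u,Y_v).$$
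So they agree near the origin. On $u=v$ this gives $\psi\circ\zeta=\beta$ and $\zeta'\,\psi_z\circ\zeta=P$. Thus $\psi(\zeta(s)+it)$ is a left solution. If $(M^-)$ also holds, the same construction works on a full neighbourhood of $0$.

Conversely, let $(\psi,j)$ be a left solution. We must show that its complexification, which at first exists only near the diagonal over the interior, extends to a product domain, up to the boundary.

First we make the parametrization analytic in the interior. Let $\Pi:\R^m\to\R^2$ be linear, with $\Pi\circ d\psi(0)=\mathrm{Id}$. Let $\beta_0$ be a compactly supported $C^1$ map that equals $\Pi\circ\beta$ near $0$, and put
$$\chi(s,t)=(0,t)+\int_\R\beta_0(s+t\xi)\,e^{-\pi\xi^2}d\xi .$$
This map is $C^1$, it is analytic for $t>0$, and it satisfies $\chi(s,0)=\beta_0(s)$ and $d\chi(0)=\mathrm{Id}$. We replace $\psi$ by $\psi\circ(\Pi\circ\psi)^{-1}\circ\chi$ and shrink $K$. Now $\psi$ and $j$ are analytic on $\inte K$.

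Write $\partial\psi=e\,\theta$, where $\theta=d\ell(\partial\psi)$ is a scalar $(1,0)$-form and $e(0)=p_0$. Both $e$ and $\theta$ are continuous on $K$ and analytic inside. For $x,y\in K$ consider the system
\begin{equation}\label{seg}
\begin{gathered}
Y(x,y)=\psi(y)+\int_y^xp(\cdot,y)\,\theta,\\
p(x,y)=e(x)+\int_x^yb(x,\cdot)\,\bar\theta,\qquad q(x,y)=\overline{e(y)}+\int_y^xb(\cdot,y)\,\theta,
\end{gathered}
\end{equation}
where $b=B(Y,p,q)$ and the integrals are taken along straight segments. For small $K$ it has a unique continuous solution.

This solution is analytic on $\inte K\times\inte K$. Indeed, any compact convex subset of $\inte K$ has a convex neighbourhood in $\C^2$ to which $\psi,e,\bar e,\theta,\bar\theta$ extend holomorphically, with nearly the same bounds. On the square of that neighbourhood the Picard iterates are holomorphic and converge uniformly.

We claim that
\begin{equation}\label{ids}
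d_xY=p\,\theta(x),\qquad d_yY=q\,\bar\theta(y),\qquad d_yp=b\,\bar\theta(y),\qquad d_xq=b\,\theta(x).
\end{equation}
Take a small disc $O\subset\inte K$ with a holomorphic coordinate $z$. There $\psi=\Psi(z,\bar z)$, where $\Psi$ is holomorphic and $\Psi_{zw}=B(\Psi,\Psi_z,\Psi_w)$. Write $\theta=a\,dz$. The functions
$$\Psi,\qquad\Psi_z/a(x),\qquad\Psi_w/\overline{a(y)},\qquad\text{evaluated at }\big(z(x),\overline{z(y)}\big),$$
satisfy \eqref{ids}, and equal $\psi,e,\bar e$ on the diagonal. Hence they solve \eqref{seg} on $O\times O$, and by uniqueness they are $Y,p,q$ there. So \eqref{ids} holds on $O\times O$. By analyticity it holds on $\inte K\times\inte K$, and by continuity on $K\times K$.

It follows from \eqref{ids} that $Y((u,0),(v,0))$ solves \eqref{hyp}, so it equals $X(u,v)$. It also follows that $G=Y(\cdot,0)$ is $C^1$ on $K$ and holomorphic inside, with $G(s,0)=\Gamma(s)$. As in the proof of Theorem \ref{local}, $z=\ell\circ G$ is a $C^1$ coordinate with values in $D_r^+$, and $\tG=G\circ z^{-1}$ extends $\Gamma$ to the left. Thus $(M^+)$ holds.

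Finally, write $Y(x,y)=\Phi(z(x),\overline{z(y)})$. By \eqref{ids}, $\Phi$ is $C^1$, holomorphic inside, and solves $\Phi_{zw}=B(\Phi,\Phi_z,\Phi_w)$. We have $\Phi(z,0)=\tG(z)$. Also $\Phi(0,w)=\overline{\tG(\bar w)}$, since both sides are holomorphic and have the boundary values $X(0,v)$. So $\Phi$ is the solution of \eqref{gou}. As $\psi(x)=Y(x,x)$, uniqueness follows.
\end{proof}

In the two applications below we use that $C^2$ solutions of analytic quasilinear elliptic equations, and $C^3$ solutions of fully nonlinear ones, are analytic in the interior \cite{Mor}.

Let $M$ be an oriented analytic Riemannian $3$-manifold, and $\mathcal H$ an analytic function on its unit tangent bundle, extended to nonzero vectors with degree zero. Björling data and solutions for the equation $H=\mathcal H(\psi,\eta)$ are defined as in Section 3. In an analytic chart, let $\mathsf C_x(p,q)$ be the bilinear map given by the Christoffel symbols, and set
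\begin{equation}\label{BH}
B(x,p,q)=-\mathsf C_x(p,q)-i\,\mathcal H\Big(x,\frac{-i\,p\wedge q}{\langle p,q\rangle}\Big)\,p\wedge q,\qquad P=\tfrac12(\beta'-i\,V\wedge\beta').
\end{equation}

\begin{cor}\label{pmc}
Let $\beta\in C^1$, $V\in C^0$ be Björling data in $M$. The equation $H=\mathcal H(\psi,\eta)$ has a left, right or two-sided solution at $0$ if and only if the characteristic curve of \eqref{BH} satisfies $(M^+)$, $(M^-)$ or both, respectively. The solution is unique, and is given by \eqref{gou}.
\end{cor}

\begin{proof}
For a conformal immersion, $-i\,\psi_z\wedge\psi_{\bar z}=\langle\psi_z,\psi_{\bar z}\rangle\,\eta$. So \eqref{sys} is the equation $H=\mathcal H(\psi,\eta)$. A geometric solution, with its induced complex structure, is therefore a solution in the sense of Theorem \ref{general}.

Conversely, let $\psi$ be given by \eqref{gou}. By \eqref{sys}, $\nabla_{\bar z}\psi_z$ is orthogonal to $\psi_z$, so $\langle\psi_z,\psi_z\rangle$ is holomorphic. It vanishes on the arc, since $\langle P,P\rangle=0$. Hence $\psi$ is conformal, and $\zeta'\psi_z=P$ shows that its normal along $\beta$ is $V$.
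\end{proof}

Next, consider an equation in two variables
\begin{equation}\label{E}
\mathcal E(x,\phi,D\phi,D^2\phi)=0,
\end{equation}
where $\mathcal E$ is analytic and the symmetric matrix $a^{ij}=\partial\mathcal E/\partial\phi_{ij}$ is positive definite. On the space $\R^8$ of $2$-jets let
$$\omega_0=d\phi-\sum\phi_i\,dx_i,\qquad\omega_i=d\phi_i-\sum\phi_{ij}\,dx_j\quad(i=1,2),\qquad\omega_3=d\mathcal E .$$
Cauchy data for \eqref{E} are a $C^1$ curve $\beta$ in $\{\mathcal E=0\}$ on which these forms vanish, and whose projection to the $x$-plane is regular.

We regard solutions as pseudo-holomorphic curves, in the spirit of \cite{Gro}. Write $a^{ij}=\operatorname{Re}(v_i\bar v_j)$ with $v_1,v_2$ analytic, and define a complex form $\sigma$ by $dx_j=v_j\sigma+\bar v_j\bar\sigma$. Conjugating $v$ if necessary, we assume that $\sigma$ preserves the orientation of the plane. Modulo $\omega_0,\dots,\omega_3$ we have $\sum a^{ij}d\phi_{ij}\equiv c\,\sigma+\bar c\,\bar\sigma$ for an analytic function $c$. Put $\tau=\sum v_iv_j\,d\phi_{ij}-c\,\bar\sigma$. Then, modulo the same forms,
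\begin{equation}\label{str}
d\omega_0\equiv d\omega_3\equiv0,\qquad v_1\,d\omega_1+v_2\,d\omega_2\equiv\sigma\wedge\tau .
\end{equation}
The forms $\theta^1=\sigma$, $\theta^2=\tau$, $\theta^3=\omega_0+i\omega_3$, $\theta^4=\omega_1+i\omega_2$ and their conjugates are a coframe. Define $B$ and $P$ by
\begin{equation}\label{BE}
\begin{gathered}
\theta^k(B)=-(D_p\theta^k)(q),\qquad\bar\theta^k(B)=-(D_q\bar\theta^k)(p),\\
\theta^k(P)=\theta^k(\beta'),\qquad\bar\theta^k(P)=0,
\end{gathered}
\end{equation}
where $D_p$ differentiates the coefficients in the direction $p$. For a real map $\psi$, the system \eqref{sys} then says that the four functions $\theta^k(\psi_{\bar z})$ are antiholomorphic.

\begin{cor}\label{full}
Equation \eqref{E} has a local solution with data $\beta$ on the left (resp.\ right) of the projected curve, of class $C^3$ up to that curve, if and only if the characteristic curve of \eqref{BE} satisfies $(M^+)$ (resp.\ $(M^-)$). The solution is unique, and its $2$-jet is given by \eqref{gou}.
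\end{cor}

\begin{proof}
On the $2$-jet $\psi$ of a solution we have $\theta^3=\theta^4=0$, and $\tau$ is a multiple of $\sigma$ by \eqref{str}. Give it the complex structure for which $\sigma$ has type $(1,0)$. Then all $\theta^k(\psi_{\bar z})$ vanish, and $\psi$ is a solution in the sense of Theorem \ref{general}.

Conversely, let $\psi$ be given by \eqref{gou}. The antiholomorphic functions $\theta^k(\psi_{\bar z})$ vanish on the arc, so they are zero. Let $h=(\theta^3(\psi_z),\theta^4(\psi_z))$. The components of $h_{\bar z}$ are $d\theta^k(\psi_{\bar z},\psi_z)$, $k=3,4$. The form $\sigma\wedge\tau$ and its conjugate vanish on $(\psi_{\bar z},\psi_z)$, so \eqref{str} gives $|h_{\bar z}|\le C|h|$.

Thus $h_{\bar z}=Nh$ for a bounded matrix $N$, which we extend by zero. Near $0$ there is a continuous invertible $W^{1,4}$ solution $S$ of $S_{\bar z}=NS$. The function $S^{-1}h$ is holomorphic and vanishes on the arc, so $h=0$.

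Hence $\omega_0,\dots,\omega_3$ vanish on $\psi$. Since $\sigma(\psi_z)\ne0=\sigma(\psi_{\bar z})$, the surface $\psi$ is a $C^1$ graph over the appropriate side of the curve. It is therefore the $2$-jet of a $C^3$ solution of \eqref{E}.
\end{proof}

In particular, Corollary \ref{full} decides the Cauchy problem with non-analytic data for the Liouville equation, for analytic elliptic Monge--Ampère equations, and for surfaces satisfying an analytic elliptic Weingarten relation. In general the characteristic curve must be found by iteration. For Bryant surfaces, Theorem \ref{local} replaces it with a single quadrature of the data.

\begin{thebibliography}{MeOn}

\bibitem[AhSa]{AhSa} L.V. Ahlfors, L. Sario, {\it Riemann Surfaces}. Princeton University Press, 1960.

\bibitem[Aiz]{Aiz} L. Aizenberg, {\it Carleman's Formulas in Complex Analysis}. Kluwer, 1993.

\bibitem[Ale1]{Ale1} H. Alexander, Polynomial approximation and hulls in sets of finite linear measure in $\C^n$, {\it Amer. J. Math.} {\bf 93} (1971), 65--74.

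\bibitem[Ale2]{Ale2} H. Alexander, The polynomial hull of a rectifiable curve in $\C^n$, {\it Amer. J. Math.} {\bf 110} (1988), 629--640.

\bibitem[Bel]{Bel} M.I. Belishev, The Calderon problem for two-dimensional manifolds by the BC-method, {\it SIAM J. Math. Anal.} {\bf 35} (2003), 172--182.

\bibitem[BrDo]{BrDo} D. Brander, J.F. Dorfmeister, The Björling problem for non-minimal constant mean curvature surfaces, {\it Comm. Anal. Geom.} {\bf 18} (2010), 171--194.

\bibitem[Bru]{Bru} A. Brudnyi, On the center problem for ordinary differential equations, {\it Amer. J. Math.} {\bf 128} (2006), 419--451.

\bibitem[Bry]{Bry} R.L. Bryant, Surfaces of mean curvature one in hyperbolic space, {\it Astérisque} {\bf 154--155} (1987), 321--347.

\bibitem[Bue]{Bue} A. Bueno, The Björling problem for prescribed mean curvature surfaces in $\R^3$, arXiv:1805.02251.

\bibitem[FeTa]{FeTa} D. Fedchenko, N. Tarkhanov, Hyperbolic formulas in elliptic Cauchy problems, arXiv:1003.3606.

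\bibitem[GaMi]{GaMi} J.A. Gálvez, P. Mira, The Cauchy problem for the Liouville equation and Bryant surfaces, {\it Adv. Math.} {\bf 195} (2005), 456--490; arXiv:math/0310092.

\bibitem[Gam]{Gam} T.W. Gamelin, {\it Uniform Algebras}. Prentice-Hall, 1969.

\bibitem[GlSt]{GlSt} J. Globevnik, E.L. Stout, Analytic discs with rectifiable simple closed curves as ends, {\it Ann. of Math.} {\bf 127} (1988), 389--401.

\bibitem[Gro]{Gro} M. Gromov, Pseudo holomorphic curves in symplectic manifolds, {\it Invent. Math.} {\bf 82} (1985), 307--347.

\bibitem[HaLa]{HaLa} F.R. Harvey, H.B. Lawson, On boundaries of complex analytic varieties, I, {\it Ann. of Math.} {\bf 102} (1975), 223--290.

\bibitem[HeMi]{HeMi} G. Henkin, V. Michel, On the explicit reconstruction of a Riemann surface from its Dirichlet--Neumann operator, {\it Geom. Funct. Anal.} {\bf 17} (2007), 116--155.

\bibitem[Hor]{Hor} L. Hörmander, {\it An Introduction to Complex Analysis in Several Variables}, 3rd ed. North-Holland, 1990.

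\bibitem[Koo]{Koo} P. Koosis, {\it Introduction to $H_p$ Spaces}, 2nd ed. Cambridge University Press, 1998.

\bibitem[Law]{Law} M.G. Lawrence, Polynomial hulls of rectifiable curves, {\it Amer. J. Math.} {\bf 117} (1995), 405--417.

\bibitem[Lew]{Lew} H. Lewy, Neuer Beweis des analytischen Charakters der Lösungen elliptischer Differentialgleichungen, {\it Math. Ann.} {\bf 101} (1929), 609--619.

\bibitem[MeOn]{MeOn} F. Mercuri, I.I. Onnis, On the Björling problem in a three-dimensional Lie group, {\it Illinois J. Math.} {\bf 53} (2009), 431--440.

\bibitem[Met]{Met} G. Métivier, Remarks on the well-posedness of the nonlinear Cauchy problem, arXiv:math/0611441.

\bibitem[Mor]{Mor} C.B. Morrey, {\it Multiple Integrals in the Calculus of Variations}. Springer, 1966.

\bibitem[Sto]{Sto} E.L. Stout, {\it Polynomial Convexity}. Birkhäuser, 2007.

\bibitem[Tar]{Tar} N. Tarkhanov, {\it The Cauchy Problem for Solutions of Elliptic Equations}. Akademie Verlag, 1995.

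\bibitem[Wer]{Wer} J. Wermer, The hull of a curve in $\C^n$, {\it Ann. of Math.} {\bf 68} (1958), 550--561.

\bibitem[Yan]{Yan} S.-D. Yang, Björling formula for mean curvature one surfaces in hyperbolic three-space and in de Sitter three-space, {\it Bull. Korean Math. Soc.} {\bf 54} (2017), 159--175.

\end{thebibliography}
\end{document}
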